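\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\I}{\mathcal I}
\newcommand{\EE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\fQ}{\mathsf Q}
\newcommand{\fG}{\mathsf G}
\newcommand{\fm}{\mathsf m}

\title{Singularly perturbed Markov chains on countable state spaces,\\ with applications to stochastic chemical reaction networks}
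\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bruno, Campos, Fu, Del Vecchio and Williams studied stationary distributions and mean first passage times of singularly perturbed finite Markov chains. They left open the extension to countable, non-uniformizable chains with transient states and ergodic classes. We give such an extension, allowing infinitely many classes, each of which may be infinite. When the reduced chain has a positive recurrent class accessible from every state, the stationary distributions converge to the predicted limit if and only if they are tight. Without any assumption on the number of recurrent classes, we give necessary and sufficient conditions for asymptotic expansions to all orders in weighted norms, and Lyapunov criteria for checking them. We also show that the finite theory does not extend unconditionally. There is a linearly perturbed mass action network whose stationary distributions have uniformly bounded moments of every order but do not converge.
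\end{abstract}

\section{Introduction}

\subsection{Background}

Many stochastic chemical reaction networks (SCRNs) have some reactions whose rates are proportional to a small parameter $\eps$. Motivated by epigenetic cell memory, Bruno et al.\ \cite{B} analyzed finite state chains $X^\eps$ of this kind for which all recurrent states of $X^0$ are absorbing. They identified the limit of the stationary distribution $\pi(\eps)$ through a reduced chain, assumed to have a single recurrent class \cite[Theorems 4.1, 4.2]{B}. They also obtained higher order terms and the asymptotics of mean first passage times (MFPTs) \cite[Theorems S.1, 4.3]{B}.

Their analysis starts from Cramer's rule, which shows that these quantities have convergent series in $\eps$. This is unavailable once a molecular count is unbounded. The conclusion of \cite{B} asks for a theory that allows countably many states, unbounded rates, many transient states and ergodic classes.

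\subsection{Focus of our work}

We address this question in three parts.

\begin{enumerate}
\item \emph{Leading terms.} If the reduced chain has a positive recurrent class accessible from every state, ratios of stationary probabilities converge, with no stability assumption uniform in $\eps$. Tightness is then equivalent to convergence of $\pi(\eps)$ to the predicted limit, and to the predicted asymptotics of MFPTs within that class (Theorems \ref{thm:stat} and \ref{thm:mfpt}).
\item \emph{All orders.} If the killed generator has a formal inverse whose coefficients act on a chosen space of functions, and a moment bound holds, then the formal series are the true asymptotic expansions. Both conditions are necessary (Theorem \ref{thm:all}). The reduced chain may have any number of recurrent classes, and there may be several time scales (Theorem \ref{thm:levels}).
\item \emph{What is false.} One would most like to say that, for mass action networks, $\pi(\eps)$ converges whenever it is tight. We disprove this (Theorem \ref{thm:counter}). We also show that the expansions can diverge (Proposition \ref{prop:div}).
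\end{enumerate}

\subsection{Related work}

For finite chains, complete expansions are available under any class structure; see Avrachenkov et al.\ \cite{AFH} and Silvestrov \& Silvestrov \cite{SS}. Successive reduction over time scales was developed by Delebecque \cite{Del} and Betz \& Le Roux \cite{BLR}, among others, and trace processes are the basis of the approach of Beltr\'an \& Landim \cite{BL}. We use both ideas. Alberici et al.\ \cite{AGP} recently described the limiting stationary distribution by arborescences, and they list infinite state spaces as a further problem.

The closest work on countable chains is by Altman et al.\ \cite{AAN}, who obtain Taylor series for stationary distributions in discrete time under geometric ergodicity. Jiang et al.\ \cite{JLT} develop a drift condition approach in discrete and continuous time. We assume neither geometric ergodicity nor boundedness of the perturbation in one fixed norm. Our series are only asymptotic, so our results do not replace convergence results where those apply.

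Jia \cite{Jia} computes reduced generators on infinite spaces. Kim \& Lee \cite{KL} study convergence of processes with countably many metastable states. Hoessly et al.\ \cite{HWX} study limits of stationary distributions of complex balanced networks. For regular perturbations, Ferr\'e et al.\ \cite{FHL} and Rhee \& Glynn \cite{RG} obtain smoothness in the parameter using weighted spaces and Lyapunov functions. Glynn \& Zheng \cite{GZ} deduce convergence of first passage expectations from convergence of stationary distributions.

Two further ideas are borrowed. Identifying a limit by Fatou's lemma and uniqueness of subinvariant measures is classical in truncation theory \cite{Sen}. The oscillation in Theorem \ref{thm:counter} comes from traps with widely spaced mean lifetimes, as for biased walks on random trees \cite{BFGH}.

\subsection{Outline of the paper}

Section 2 introduces two models and Section 3 gives the setup. The main results are in Section 4 and the counterexamples are in Section 5. Longer proofs are in the Supplementary Information (SI).

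\subsection{Preliminaries and notation}

Functions on a countable set $\X$ are column vectors and measures are row vectors. Vectors and matrices indexed by subsets of $\X$ are extended by zero. We write $\one$ for the constant function, $\delta_x$ for a unit vector, $|K|$ for the entrywise absolute value of $K$, and $\|\mu\|_g=\sum_x|\mu_x|g(x)$ for $g\ge0$. Positive constants $c,C$ do not depend on $\eps$ and may change from line to line. Estimates are for sufficiently small $\eps>0$.

We say that $a(\eps)$ \textbf{has the expansion} $\sum_{n\ge-p}\eps^na_n$ if $a(\eps)-\sum_{n<N}\eps^na_n=O(\eps^N)$ for every $N$. The series need not converge.

\section{Motivating Examples}

\subsection{A chromatin circuit with protein feedback}\label{ex:1}

Take the 2D, 3D or 4D circuit of \cite{B}, in which $\mathrm D$ is an unmodified nucleosome and $\mathrm{D^A}$ carries an activating mark. Add a protein $\mathrm P$ and the reactions
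\[
\mathrm{D^A\to D^A+P},\qquad \mathrm{P\to\emptyset},\qquad \mathrm{D+P\to D^A+P},
\]
with fixed positive rate constants. The rates are now unbounded. At $\eps=0$ the fully active state becomes an infinite ergodic class, and there are infinitely many transient states.

\subsection{An open 1D model}\label{ex:2}

Let the number of molecules in the 1D model of \cite{B} vary. The reactions $\mathrm{D^A+D^R\to2D^R}$ and $\mathrm{D^A+D^R\to2D^A}$ have fixed positive rate constants. The reactions
\[
\mathrm{D^A\rightleftarrows D^R},\qquad \mathrm{\emptyset\rightleftarrows D^A},\qquad\mathrm{\emptyset\rightleftarrows D^R}
\]
have rate constants that are positive multiples of $\eps$. This is a network of Togashi--Kaneko type \cite{BKW}. At $\eps=0$ every state on a coordinate axis is absorbing, so the reduced chain is itself infinite.

\section{Basic Setup and Definitions}

\subsection{Singularly perturbed countable chains}

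A $Q$-matrix on $\X$ has nonnegative off-diagonal entries, finite $q_x=-Q_{xx}$ and zero row sums. We associate with it the minimal Markov chain. Throughout, $\{Q(\eps):0\le\eps<\eps_0\}$, with $\eps_0\le1$, is a family of $Q$-matrices. For $\eps>0$ the chain $X^\eps$ is irreducible and positive recurrent, with stationary distribution $\pi(\eps)$. We call $\pi(\eps)$ \textbf{tight} if $\sup_F\liminf_{\eps\to0}\sum_{x\in F}\pi_x(\eps)=1$, where $F$ ranges over finite sets.

For $\B\subseteq\X$, let $\tau_\B$ be the hitting time of $\B$ and let $Q^{\B^c}$ be the block of $Q$ on $\B^c\times\B^c$. Define
\[
G^\B_{xy}=\E_x\int_0^{\tau_\B}\one_{\{X(t)=y\}}\,dt,\qquad H^\B_{xb}=\PP_x[\tau_\B<\infty,\ X(\tau_\B)=b].
\]
We call $G^\B$ the \textbf{Green matrix}. For a non-explosive chain, the MFPT is $h_{x,\B}=(G^\B\one)(x)$. For an irreducible recurrent chain, the \textbf{trace} on $\B$ is the chain observed only while it is in $\B$. Its generator $Q[\B]$ is the block of $QH^\B$ on $\B\times\B$.

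We use the following standard facts \cite{AF,Nor}.
\begin{enumerate}
\item[(P1)] $G^\B_{xy}\le G^\B_{yy}$, and $QH^\B=0$ on $\B^c$. If $G^\B$ has finite entries, then $G^\B Q^{\B^c}=Q^{\B^c}G^\B=-I$. For $x\notin\B$, $1/G^\B_{xx}$ is $q_x$ times the probability of no return to $x$ before $\tau_\B$.
\item[(P2)] If $V,g\ge0$ and $QV\le-g$ on $\B^c$, then $G^\B g\le V$.
\item[(P3)] For an irreducible positive recurrent chain, $\pi|_\B\,Q[\B]=0$, and for $y\ne x$,
\[
\pi_y=\pi_x(QG^{\{x\}})_{xy},\qquad G^\B_{xy}\le G^\B_{xx}\frac{\pi_y}{\pi_x},\qquad G^{\{y\}}_{xx}=\pi_x(h_{x,y}+h_{y,x}).
\]
\end{enumerate}
We also use Foster's criterion \cite{MT}. Suppose $Q$ is irreducible, $V,g\ge0$ have finite sublevel sets, and $QV\le C-g$. Then the chain is positive recurrent and $\pi g\le C$.

\subsection{Stochastic chemical reaction networks}

An SCRN has $\X\subseteq\mathbb Z_+^d$ and finitely many reactions $v^-\to v^+$. Each moves $x$ to $x+v^+-v^-$ at the mass action rate $\kappa(\eps)\prod_i x_i(x_i-1)\cdots(x_i-v_i^-+1)$. We take each rate constant $\kappa$ to be real-analytic near $[0,\eps_0]$.

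\section{Main Results}

\subsection{Leading terms}

\begin{assumption}\label{as:1}
From every state, $X^0$ almost surely enters one of its positive recurrent classes $\CC_i$, $i\in\I$.
\end{assumption}

An absorbing state counts as a class. Let $\nu_i$ be the stationary distribution on $\CC_i$, and let $\phi_j(x)$ be the probability that $X^0$ enters $\CC_j$ when started at $x$.

\begin{assumption}\label{as:2}
Each row of $\Delta(\eps)=(Q(\eps)-Q(0))/\eps$ converges in $\ell^1$ to the corresponding row of a matrix $Q^{(1)}$. The function $r=\sup_\eps|\Delta(\eps)|\one$ satisfies $\nu_ir<\infty$ for every $i$.
\end{assumption}

For a linearly perturbed SCRN it suffices that the slow propensities have finite mean in each class. Define the \textbf{reduced generator} on $\I$ by
\begin{equation}
(Q_\A)_{ij}=\nu_iQ^{(1)}\phi_j .
\end{equation}
Its rows sum to zero because $\sum_j\phi_j=\one$. Its off-diagonal entries are nonnegative because $\phi_j=0$ on $\CC_i$ for $i\ne j$, and $Q^{(1)}_{xy}\ge0$ for $x\in\CC_i$, $y\notin\CC_i$. In the setting of \cite{B} it is their matrix $A_1+S_1(-T_0)^{-1}R_0$. Hats will denote quantities for the reduced chain.

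\begin{assumption}\label{as:3}
$Q_\A$ has a positive recurrent class $\I_0$ that is accessible from every state of $\I$.
\end{assumption}

Let $\alpha$ be the stationary distribution on $\I_0$, and put $\pi^{(0)}=\sum_i\alpha_i\nu_i$.

\begin{theorem}\label{thm:stat}
Suppose Assumptions \ref{as:1}--\ref{as:3} hold and $\pi^{(0)}_o>0$. Then
\[
\lim_{\eps\to0}\frac{\pi_x(\eps)}{\pi_o(\eps)}=\frac{\pi_x^{(0)}}{\pi^{(0)}_o}\qquad\text{for every }x\in\X.
\]
The following are equivalent: (a) $\pi(\eps)$ is tight; (b) $\pi_o(\eps)\to\pi_o^{(0)}$; (c) $\pi(\eps)\to\pi^{(0)}$ in $\ell^1$.
\end{theorem}

\begin{theorem}\label{thm:mfpt}
Suppose Assumptions \ref{as:1}--\ref{as:3} hold. Let $x\in\CC_i$ and $y\in\CC_j$, where $i\in\I_0$ and $j\ne i$.
\begin{enumerate}
\item[(i)] If $j\in\I_0$, then $\liminf\eps h_{x,y}(\eps)\ge\hat h_{i,j}$. Moreover, $\pi(\eps)$ is tight if and only if both $\eps h_{x,y}(\eps)\to\hat h_{i,j}$ and $\eps h_{y,x}(\eps)\to\hat h_{j,i}$.
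\item[(ii)] If $j\notin\I_0$, the reduced chain started at $j$ almost surely enters $\I_0$, and $\pi(\eps)$ is tight, then $\eps\,\pi_y(\eps)h_{x,y}(\eps)\to\nu_j(y)\hat G^{\{i\}}_{jj}\in(0,\infty)$.
\end{enumerate}
\end{theorem}

The proofs are in SI Section \ref{si:lead}. When $\X$ is finite, tightness is automatic. Theorem \ref{thm:stat} then contains \cite[Theorem 4.1]{B}, and Theorem \ref{thm:mfpt} gives the leading term in \cite[Theorem 4.3]{B} for recurrent starting points. All starting points are treated in the next subsection.

\subsection{Expansions to all orders}

Assumptions \ref{as:1}--\ref{as:3} are no longer imposed. Fix a vector space $\EE$ of real functions on $\X$ that contains $\one$, and contains $f$ whenever $|f|\le|g|$ for some $g\in\EE$. Write $\EE_+$ for its nonnegative elements. For SCRNs, the natural choice is the space of functions of polynomial growth.

A matrix $K$ is \textbf{tame} if $|K|g\in\EE$ for every $g\in\EE_+$. A family $K(\eps)$ is \textbf{uniformly tame} if $\sup_\eps|K(\eps)|g\in\EE$ for every $g\in\EE_+$. By Tonelli's theorem, tame matrices form an associative algebra acting on $\EE$.

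\begin{assumption}\label{as:4}
The entries of $Q(\eps)$ are real-analytic on $[0,\eps_0)$. There are tame matrices $Q^{(n)}$ such that $\eps^{-N}\big(Q(\eps)-\sum_{n<N}\eps^nQ^{(n)}\big)$ is uniformly tame for each $N\ge0$.
\end{assumption}

Every SCRN satisfies this when $\EE$ is the space of functions of polynomial growth. Let $\fQ$ denote the formal series $\sum_n\eps^nQ^{(n)}$.

\begin{definition}
A nonempty set $\B\subseteq\X$ is \textbf{admissible} if there is a formal series $\fG^\B=\sum_{n\ge-p}\eps^nG^{(n)}$, with $p$ finite and tame coefficients on $\B^c\times\B^c$, such that $\fG^\B\fQ^{\B^c}=\fQ^{\B^c}\fG^\B=-I$.
\end{definition}

This is a condition on the coefficients $Q^{(n)}$ alone. It makes no reference to the behavior of $X^\eps$ for any $\eps>0$.

\begin{assumption}\label{as:5}
Some finite nonempty set is admissible.
\end{assumption}

\begin{assumption}\label{as:6}
There is $\theta\ge0$ such that $\pi(\eps)g=O(\eps^{-\theta})$ for every $g\in\EE_+$.
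\end{assumption}

\begin{theorem}\label{thm:all}
Suppose Assumption \ref{as:4} holds.
\begin{enumerate}
\item[(i)] Under Assumption \ref{as:5}, every finite nonempty set is admissible. For admissible $\B$, $y\in\B^c$ and $N\ge1$, there is $g\in\EE_+$ such that
\begin{equation}\label{eq:col}
\Big|G^\B_{xy}(\eps)-\sum_{n<N}\eps^nG^{(n)}_{xy}\Big|\le\eps^Ng(x)\qquad\text{for all }x\in\B^c.
\end{equation}
Every ratio $\pi_y(\eps)/\pi_x(\eps)$ has an expansion with positive leading coefficient. If $\pi(\eps)$ is tight, it converges in $\ell^1$.
\item[(ii)] Under Assumptions \ref{as:5} and \ref{as:6}, fix $o\in\X$ and put $\fm=\delta_o+\fQ_{o\,\cdot}\fG^{\{o\}}$. Then $\fm/(\fm\one)$ is a power series $\sum_{n\ge0}\eps^n\pi^{(n)}$. For all $g\in\EE_+$, $N\ge1$, admissible $\B$ and $x\in\B^c$,
\begin{equation}\label{eq:row}
\Big\|\pi(\eps)-\sum_{n<N}\eps^n\pi^{(n)}\Big\|_g=O(\eps^N),\qquad
\Big\|G^\B_{x\,\cdot}(\eps)-\sum_{n<N}\eps^nG^{(n)}_{x\,\cdot}\Big\|_g=O(\eps^N).
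\end{equation}
In particular, $h_{x,\B}(\eps)$ has the expansion $\sum_n\eps^n(G^{(n)}\one)(x)$. This series is nonzero and its leading coefficient is positive.
\item[(iii)] Conversely, suppose \eqref{eq:col} and \eqref{eq:row} hold for one finite nonempty $\B$, with some tame $G^{(n)}$, $n\ge-p$, and some $\pi^{(n)}$, $n\ge0$, having all norms $\|\pi^{(n)}\|_g$ finite. Then Assumptions \ref{as:5} and \ref{as:6} hold.
\end{enumerate}
\end{theorem}

The proof is in SI Section \ref{si:all}. Note that Assumption \ref{as:6} allows the moments to grow as $\eps\to0$. That they stay bounded is part of the conclusion.

\subsection{Verifying admissibility}

We say that a $Q$-matrix $L$ satisfies \textbf{(L)} if, for each $g\in\EE_+$, there is $V\in\EE_+$ with $LV\le-g$ outside a finite set. This is automatic on a finite state space.

Fix any enumeration of $\X$, and set $\X_0=\X$ and $L_0=Q^{(0)}$. Given a $Q$-matrix $L_\ell$ on $\X_\ell$, let $\X_{\ell+1}$ consist of the first state of each recurrent class of $L_\ell$. Let $\Gamma_\ell$ be the Green matrix of $L_\ell$ killed on $\X_{\ell+1}$. We call \textbf{level $\ell$ tame} if $\Gamma_\ell$ is tame. By (P2), this too is a Lyapunov condition.

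\begin{theorem}\label{thm:levels}
Suppose Assumption \ref{as:4} holds.
\begin{enumerate}
\item[(i)] If all levels below $\ell$ are tame, then $\X_\ell$ is admissible, and the entrywise limit $L_\ell=\lim\eps^{-\ell}Q(\eps)[\X_\ell]$ exists and is a tame $Q$-matrix. This defines the next level.
\item[(ii)] If for some $\ell\ge0$ all levels below $\ell$ are tame and $L_\ell$ satisfies (L), then Assumption \ref{as:5} holds.
\item[(iii)] If every level is tame, then every ratio $\pi_y(\eps)/\pi_x(\eps)$ has an expansion and $\pi(\eps)$ converges in $\ell^1$, provided only that $\pi(\eps)$ is tight. Here the hierarchy need not terminate.
\end{enumerate}
\end{theorem}

When $\ell=0$ suffices, the orders of the poles reduce to a finite problem. The order of a path is the sum of the orders of vanishing of its rates at $\eps=0$.

\begin{corollary}\label{cor}
Consider an SCRN satisfying Assumptions \ref{as:4} and \ref{as:6}. Suppose $Q^{(0)}$ satisfies (L), with a nonempty exceptional set $F$ for $g=\one$. Then every nonempty set is admissible.

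For finite nonempty $\B$ and $x\notin\B$, put $F'=F\cup\B\cup\{x\}$. Let $k(u,v)$ be the least order of a path from $u$ to $v$ with no intermediate state in $F'$. Then $h_{x,\B}(\eps)$ has the same pole order as the corresponding MFPT of the chain on $F'$ with rates $\eps^{k(u,v)}$, where the rate is zero if there is no such path.
\end{corollary}

This order is computed by the algorithm of \cite[Section 4.2.1]{B}, which extends that of Hassin \& Haviv \cite{HH}. Theorem \ref{thm:levels} and Corollary \ref{cor} are proved in SI Section \ref{si:levels}.

\subsection{Illustrative examples}

Let $\EE$ be the functions of polynomial growth, and let $m\ge1$ be an integer.

\textbf{Protein feedback.} Let $n$ be the protein count in Section \ref{ex:1}, and let $V=(1+n)^m$. Production is bounded and degradation is linear, so $Q(\eps)V\le C-cV$ for all $\eps\ge0$. This gives (L) for $Q^{(0)}$, and Assumption \ref{as:6} with $\theta=0$. Hence $\pi(\eps)$ and the MFPTs from any state to any nonempty set have expansions to all orders.

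\textbf{Open 1D model.} Let $s$ be the total count in Section \ref{ex:2}, and let $V=(1+s)^m$. The chain $X^0$ conserves $s$, and its jump chain is a gambler's ruin on $\{0,\dots,s\}$. Its mean absorption time is therefore at most $Cs^2$. Thus $\Gamma_0V\le C(1+s)^{m+2}$, and level $0$ is tame. Also $Q^{(0)}V=0$ and $Q^{(1)}V\le C-cV$, which gives Assumption \ref{as:6}. Here $L_1=Q_\A$ by Lemma \ref{lem:trace}. Since absorption conserves $s$, we have $L_1V=Q^{(1)}V$ on $\X_1$, so $L_1$ satisfies (L). Theorem \ref{thm:all} therefore applies for all values of the rate constants.

\section{Further Examples}

\subsection{A network with no limiting stationary distribution}

Consider species $\mathrm{K,U,W,S_0,S_1}$, with exactly one molecule of type $\mathrm S_0$ or $\mathrm S_1$. The following reactions have rate constant $1$:
\begin{gather*}
\mathrm{2K+U\to2K+2U},\qquad \mathrm{U\to\emptyset},\qquad \mathrm{2U\to U},\\
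\mathrm{2K+W\to2K+2W},\qquad \mathrm{K+W\to K+2W},\qquad \mathrm{W\to\emptyset},\qquad \mathrm{2W\to W}.
\end{gather*}
The following have rate constant $\eps$:
\begin{gather*}
\mathrm{\emptyset\rightleftarrows K},\qquad \mathrm{2K\to K},\qquad \mathrm{K\to K+U},\qquad \mathrm{\emptyset\to W},\\
\mathrm{2K+U+S_0\to2K+U+S_1},\qquad \mathrm{2K+W+S_1\to2K+W+S_0}.
\end{gather*}
The state is $(k,u,w,s)\in\mathbb Z_+^3\times\{0,1\}$. From every state, $X^0$ almost surely reaches an absorbing state $(k,0,0,s)$. Assumptions \ref{as:1}, \ref{as:2} and \ref{as:4} hold, and the reduced chain has two recurrent classes, indexed by $s$.

\begin{theorem}\label{thm:counter}
For $0<\eps<1$ this network is irreducible and positive recurrent. Every polynomial moment of $\pi(\eps)$ is bounded uniformly in $\eps$. Nevertheless,
\[
\liminf_{\eps\to0}\pi_{(0,0,0,1)}(\eps)=0,\qquad \limsup_{\eps\to0}\pi_{(0,0,0,1)}(\eps)=\Big(\sum_{k\ge0}\frac1{(k!)^2}\Big)^{-1}.
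\]
\end{theorem}

The proof is in SI Section \ref{si:counter}. Thus moment bounds cannot replace Assumption \ref{as:3} or \ref{as:5}, or the tameness in Theorem \ref{thm:levels}(iii).

\subsection{A divergent expansion}

\begin{proposition}\label{prop:div}
Let $\mathrm{\emptyset\rightleftarrows X}$ have unit rate constants and let $\mathrm{2X\to X}$ have rate constant $\eps$. Theorem \ref{thm:all}(ii) applies, but $\sum_l\eps^l\|\pi^{(l)}\|_\one=\infty$ for every $\eps>0$.
\end{proposition}

\begin{proof}
The hypotheses follow from $Q(\eps)(1+n)^m\le C-c(1+n)^m$ for $\eps\ge0$. Detailed balance gives $\pi_n=(n+1)(1+n\eps)\pi_{n+1}$. If the series converged for some $\eps>0$, the functions $f_n(z)=\sum_lz^l\pi_n^{(l)}$ would be analytic in a common disk and would satisfy this recursion. Then $f_0(-1/n)=0$ for all large $n$, so $f_0\equiv0$. But $f_0(0)=e^{-1}$.
\end{proof}

\section{Conclusion}

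On a countable state space, the reduced chain of \cite{B} determines the limit under Assumptions \ref{as:1}--\ref{as:3} exactly when no mass escapes. Expansions to all orders, in the sense of \eqref{eq:col} and \eqref{eq:row}, hold exactly when there is a tame formal inverse and the moments are controlled. Some such condition is needed even for mass action networks. The criteria of Theorem \ref{thm:levels} are sufficient conditions only, and we do not characterize admissibility in terms of the reaction graph.

\appendix
\setcounter{section}{18}
\section{Supplementary Information}

\subsection{Some results on limits of chains}

Call $m:\X\to[0,\infty]$ \textbf{subinvariant at $y$} for $Q$ if $m_y=\infty$ or $\sum_{z\ne y}m_zQ_{zy}\le m_yq_y$, with the convention $\infty\cdot0=0$. Suppose $Q(\eps)\to Q$ entrywise and nonnegative vectors $\mu(\eps)$ converge pointwise to $m$. If $(\mu(\eps)Q(\eps))_y\le0$, then $m$ is subinvariant at $y$, by Fatou's lemma.

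\begin{lemma}\label{lem:sub}
Let $\CC$ be a recurrent class of $Q$. Suppose $m$ is subinvariant at every state of $\CC$ and finite at one of them. Then $m$ is a finite multiple of the invariant measure on $\CC$. If $m$ is subinvariant everywhere, it vanishes at every state outside $\CC$ from which $\CC$ is accessible.
\end{lemma}

\begin{proof}
Finiteness propagates backwards along transitions, so $m$ is finite on $\CC$. If $|\CC|>1$, then $(m_yq_y)_{y\in\CC}$ is subinvariant for the jump chain. A subinvariant measure of an irreducible recurrent chain is a multiple of its invariant measure \cite[Chapter 5]{Sen}. Hence, whatever the size of $\CC$, the terms with $z\in\CC$ already give equality at each $y\in\CC$. So $m_zQ_{zy}=0$ for $z\notin\CC$ and $y\in\CC$. Zeros of $m$ also propagate backwards, which proves the last claim.
\end{proof}

We also use the following \textbf{path argument}. If $Q(\eps)\to Q$ entrywise, the probability of each finite jump path that is possible under $Q$ converges. By Fatou's lemma, hitting probabilities and Green entries are lower semicontinuous. If the limit chain almost surely reaches a set, the lower limits of the probabilities of its entry points sum to at least one. These probabilities therefore converge.

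Under Assumptions \ref{as:1} and \ref{as:2}, choose any $o_i\in\CC_i$. Put $O=\{o_i:i\in\I\}$ and
\[
\hat Q_{ij}(\eps)=\eps^{-1}\nu_i(o_i)\,Q(\eps)[O]_{o_io_j}.
\]
This is the generator of a time change of the trace on $O$.

\begin{lemma}\label{lem:trace}
$\hat Q(\eps)\to Q_\A$ entrywise, including on the diagonal.
\end{lemma}

\begin{proof}
Let $u=H^O_{\cdot\,o_j}(\eps)$. Then $0\le u\le1$, and $u\to\phi_j$ pointwise by the path argument. The function $Q(\eps)u$ vanishes on $\CC_i\setminus\{o_i\}$, so $\nu_i(Q(\eps)u)=\eps\hat Q_{ij}(\eps)$. It follows that $Q(0)u=Q(\eps)u-\eps\Delta(\eps)u$ is $\nu_i$-integrable.

We claim that $\nu_i(Q(0)u)=0$. This is clear if $\CC_i$ is a single state. Otherwise let $Y$ be the jump chain of $X^0$ started at $o_i$, and let $\sigma$ be its return time. The process
\[
u(Y_n)-\sum_{l<n}\frac{(Q(0)u)(Y_l)}{q_{Y_l}(0)}
\]
is a martingale. The mean number of visits to $z$ before $\sigma$ is proportional to $\nu_i(z)q_z(0)$, so the sum up to $\sigma$ is absolutely integrable. Optional stopping at $\sigma\wedge n$ and dominated convergence prove the claim.

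Thus $\hat Q_{ij}(\eps)=\nu_i(\Delta(\eps)u)$. This tends to $\nu_iQ^{(1)}\phi_j$ by dominated convergence, with dominating function $r$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:stat} and \ref{thm:mfpt}}\label{si:lead}

\begin{proof}[Proof of Theorem \ref{thm:stat}]
Choose the representatives so that $o\in O$. Any sequence $\eps\to0$ has a subsequence along which $\pi(\eps)/\pi_o(\eps)$ converges pointwise to some $m:\X\to[0,\infty]$. Put $a_i=m_{o_i}/\nu_i(o_i)$.

By (P3) and Lemma \ref{lem:trace}, $a$ is subinvariant for $Q_\A$. It is finite at one state of $\I_0$, so Lemma \ref{lem:sub} shows that $a$ is a finite multiple of $\alpha$ on all of $\I$. Also $m$ is subinvariant for $Q(0)$. By Lemma \ref{lem:sub}, $m=a_i\nu_i$ on $\CC_i$, and $m=0$ at all remaining states. Since $m_o=1$, we get $m=\pi^{(0)}/\pi_o^{(0)}$. This proves the ratio limit.

Let $\lambda(\eps)=\pi_o(\eps)/\pi_o^{(0)}$, which is bounded. For finite $F$ we now have $\pi(\eps)(F)=\lambda(\eps)\pi^{(0)}(F)+o(1)$. Hence $\limsup\lambda(\eps)\le1$, and tightness is equivalent to $\lambda(\eps)\to1$. In that case Scheff\'e's lemma gives (c). Clearly (c) implies (a).
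\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mfpt}]
Take $o_i=x$ and $o_j=y$. Passing to a trace preserves the time spent at retained states. Hence, writing $\hat G(\eps)$ for Green matrices of $\hat Q(\eps)$,
\begin{equation}\label{eq:green}
\eps G^{\{y\}}_{x\,o_k}(\eps)=\nu_k(o_k)\,\hat G^{\{j\}}_{ik}(\eps).
\end{equation}

(i) Take a subsequence along which $\eps h_{x,y}(\eps)$ tends to its lower limit and $\eps G^{\{y\}}_{x\,\cdot}(\eps)$ converges pointwise to some $m$. By \eqref{eq:green} and the path argument, $m_{o_k}\ge\nu_k(o_k)\hat G^{\{j\}}_{ik}$ for $k\in\I_0\setminus\{j\}$. By (P1), $m$ is subinvariant for $Q(0)$ at every state except possibly $y$. Lemma \ref{lem:sub} then gives $m(\CC_k)\ge\hat G^{\{j\}}_{ik}$. Summing over $k$ and using Fatou's lemma yields $\liminf\eps h_{x,y}(\eps)\ge\hat h_{i,j}$. The same holds with $x$ and $y$ exchanged.

Started at $i$, the reduced chain almost surely returns to $\{i,j\}$. So $\hat G^{\{j\}}_{ii}(\eps)\to\hat G^{\{j\}}_{ii}$, by (P1) and the path argument. Applying (P3) to both chains and using \eqref{eq:green},
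\[
\frac{\pi_x(\eps)}{\pi_x^{(0)}}\;\eps\big(h_{x,y}(\eps)+h_{y,x}(\eps)\big)\longrightarrow\frac{\hat G^{\{j\}}_{ii}}{\alpha_i}=\hat h_{i,j}+\hat h_{j,i}.
\]
Together with the two lower bounds and Theorem \ref{thm:stat}, this proves the equivalence.

(ii) Let $\mu(\eps)=G^{\{y\}}_{x\,\cdot}(\eps)/G^{\{y\}}_{xx}(\eps)$, and let $m$ be a pointwise subsequential limit. By \eqref{eq:green} and (P1), the vector $(m_{o_k}/\nu_k(o_k))_k$ is subinvariant for $Q_\A$ at each $k\ne j$. Likewise $m$ is subinvariant for $Q(0)$ off $y$. Two applications of Lemma \ref{lem:sub} give $m=\pi^{(0)}/\pi_x^{(0)}$ on the support of $\pi^{(0)}$. Thus $\liminf\mu(\eps)\one\ge1/\pi^{(0)}_x$.

By (P3), $h_{x,y}=\pi_x(h_{x,y}+h_{y,x})\,\mu\one$. Since $\pi_x(\eps)\to\pi_x^{(0)}$, we get $h_{x,y}/(h_{x,y}+h_{y,x})\to1$. Finally, by (P3), \eqref{eq:green} with the roles of $x$ and $y$ exchanged, and the path argument,
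\[
\eps\pi_y(h_{x,y}+h_{y,x})=\eps G^{\{x\}}_{yy}(\eps)\longrightarrow\nu_j(y)\hat G^{\{i\}}_{jj}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:all}}\label{si:all}

By irreducibility and analyticity, any two states are joined by a fixed path whose rates are bounded below by powers of $\eps$. Each $q_z(\eps)$ is bounded. Use (P1), and use the inequality $\pi_vq_v\ge\pi_uQ_{uv}$ along a path. For nonempty $\B$, $y\notin\B$ and any $x$, this gives an integer $k$ with
\begin{equation}\label{eq:crude}
c\le G^\B_{yy}(\eps)\le C\eps^{-k},\qquad \pi_y(\eps)/\pi_x(\eps)\ge c\eps^k .
\end{equation}

Let $\B$ be admissible, let $N\ge1$, and put $G_N=\sum_{n<N}\eps^nG^{(n)}$. Expand $Q(\eps)$ to order $N+p$, taking $p\ge0$. In a product with $G_N$, the terms of degree less than $N$ are those of the formal product. Therefore
\begin{equation}\label{eq:trunc}
G_NQ^{\B^c}(\eps)=-I+\eps^NS_N(\eps),\qquad Q^{\B^c}(\eps)G_N=-I+\eps^NS_N'(\eps),
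\end{equation}
with $S_N$ and $S'_N$ uniformly tame. Define the formal Schur complement
\[
\fQ[\B]=\fQ_{\B\B}+\fQ_{\B\B^c}\,\fG^\B\,\fQ_{\B^c\B}.
\]

\begin{lemma}\label{lem:bounded}
If $\B$ is admissible, then \eqref{eq:col} holds, and each entry of $Q(\eps)[\B]$ has as its expansion the corresponding entry of $\fQ[\B]$.
\end{lemma}

\begin{proof}
Let $u$ be bounded on $\B^c$, with $Q^{\B^c}(\eps)u=-f$. Multiplying by $G_N$, which is justified by tameness, gives
\[
u=G_Nf+\eps^NS_Nu,\qquad |S_Nu|\le\|u\|_\infty\sup_\eps|S_N(\eps)|\one .
\]
First take $u=G^\B_{\cdot\,y}(\eps)$ and $f=\delta_y$. By (P1) and \eqref{eq:crude}, $\|u\|_\infty\le C\eps^{-k}$. Replacing $N$ by $N+k$ gives \eqref{eq:col}.

Next take $u=H^\B_{\cdot\,b}(\eps)$ on $\B^c$ and $f=Q_{\B^c\,b}(\eps)$. Now $\|u\|_\infty\le1$, so $u$ has the expansion $\fG^\B\fQ_{\B^c\,b}$, with remainders bounded by $\eps^N$ times a function in $\EE$. Multiplying by a row of $Q(\eps)$ proves the second claim.
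\end{proof}

We use block inversion in the ring of formal Laurent series with tame coefficients, in the following form. Let $\emptyset\ne\B\subset\B'$, with $\B'$ admissible. If the block of $\fQ[\B']$ on $\B'\setminus\B$ is invertible, then $\B$ is admissible, and $\fQ[\B]$ is the Schur complement of that block in $\fQ[\B']$.

\begin{lemma}\label{lem:modify}
Admissibility is preserved by adding one state, and by removing one state if the set remains nonempty.
\end{lemma}

\begin{proof}
Let $\B$ be admissible and write $\fG=\fG^\B$. For $z\notin\B$, Lemma \ref{lem:bounded} and \eqref{eq:crude} show that the scalar series $\fG_{zz}$ is nonzero, hence invertible. The series $\fG-\fG_{\cdot\,z}\fG_{z\,\cdot}/\fG_{zz}$ has tame coefficients and vanishes in row and column $z$. Direct multiplication shows that it is the required inverse for $\B\cup\{z\}$.

For $z\in\B$, (P1) and \eqref{eq:crude} give $-Q(\eps)[\B]_{zz}=1/G^{\B\setminus\{z\}}_{zz}(\eps)\ge c\eps^k$. By Lemma \ref{lem:bounded}, $\fQ[\B]_{zz}$ is nonzero, and block inversion applies.
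\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
(i) Lemmas \ref{lem:modify} and \ref{lem:bounded} give the first two claims. By (P3) and \eqref{eq:col} with $\B=\{x\}$, the ratio $\pi_y/\pi_x$ has an expansion. It is nonzero by \eqref{eq:crude}, so its leading coefficient is positive.

Suppose $\pi(\eps)$ is tight. Every limit point is then a probability vector. Choose $o$ in the support of one of them. Each ratio $\pi_y/\pi_o$ has a limit $r_y$ in $[0,\infty]$, and $r_y$ is finite by the choice of $o$. Every limit point $m$ satisfies $m_y=r_ym_o$ for all $y$, so the limit point is unique. Scheff\'e's lemma gives convergence in $\ell^1$.

(ii) Take $\B=\{o\}$, and let $\pi'$ be the restriction of $\pi$ to $\B^c$. Then $\pi'Q^{\B^c}=-\pi_oQ_{o\,\B^c}$. Multiply on the right by $G_N$; the sums converge absolutely by Assumption \ref{as:6}. By \eqref{eq:trunc},
\[
\pi'=\pi_oQ_{o\,\B^c}G_N+\eps^N\pi'S_N' .
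\]
Let $m_N$ be the sum of the terms of $\fm$ of degree less than $N$. Assumption \ref{as:6}, applied to $\sup_\eps|S'_N|g$, gives
\begin{equation}\label{eq:pi}
\|\pi(\eps)-\pi_o(\eps)m_N\|_g=O(\eps^{N-\theta})\qquad\text{for all }g\in\EE_+ .
\end{equation}
Take $g=\one$ and $N>\theta$. Then $\pi_o\,m_N\one=1+O(\eps^{N-\theta})$. Since $\pi_o\le1$, we have $m_N\one\ge1/2$ for small $\eps$. So $\fm\one$ is a nonzero series, and $\pi_o=1/(m_N\one)+O(\eps^{N-\theta})$.

As $N$ is arbitrary, $\pi_o$ has the expansion $1/(\fm\one)$. By \eqref{eq:pi}, $\pi$ has the expansion $\fm/(\fm\one)$ in every norm $\|\cdot\|_g$. There are no negative powers, because each $\pi_x$ is bounded. We have also shown that $\pi_o(\eps)$ is bounded below by a power of $\eps$, and $o$ was arbitrary.

Now let $\B$ be any admissible set and put $\mu=G^\B_{x\,\cdot}(\eps)$. By (P3), \eqref{eq:crude} and the last remark, $\mu\le C\eps^{-k}\pi$ for some $k$. Multiplying $\mu Q^{\B^c}=-\delta_x$ by $G_N$ gives
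\[
\mu=(G_N)_{x\,\cdot}+\eps^N\mu S'_N,\qquad \|\mu S'_N\|_g=O(\eps^{-k-\theta}).
\]
Since $k$ and $\theta$ do not depend on $N$, the second part of \eqref{eq:row} follows. Finally, $h_{x,\B}=\mu\one\ge c$ by \eqref{eq:crude}, which gives the claim about the leading coefficient.

(iii) Insert \eqref{eq:col} into $Q^{\B^c}G^\B=-I$, and insert \eqref{eq:row} into $G^\B Q^{\B^c}=-I$. Assumption \ref{as:4} controls all remainders. Uniqueness of asymptotic coefficients then gives both formal identities. The first part of \eqref{eq:row} gives Assumption \ref{as:6} with $\theta=0$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:levels} and Corollary \ref{cor}}\label{si:levels}

\begin{proof}[Proof of Theorem \ref{thm:levels}]
(i) We show by induction that $\X_\ell$ is admissible and $\fQ[\X_\ell]=\eps^\ell(L_\ell+\eps(\cdots))$, where $L_\ell$ is a tame $Q$-matrix. This is clear for $\ell=0$.

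Suppose it holds for $\ell$, and that $\Gamma_\ell$ is tame. Then $\Gamma_\ell\one$ and $\Gamma_\ell|L_\ell|\one$ are finite. So the chain with generator $L_\ell$ reaches $\X_{\ell+1}$ after an almost surely finite number of jumps. In particular, $\X_{\ell+1}$ is nonempty.

By (P1), the block of $L_\ell$ on $\X_\ell\setminus\X_{\ell+1}$ has the tame inverse $-\Gamma_\ell$. A power series with invertible constant term is invertible. By block inversion, $\X_{\ell+1}$ is admissible and $\eps^{-\ell}\fQ[\X_{\ell+1}]$ is a power series. Its constant term is the Schur complement of $L_\ell$.

Schur complements preserve zero row sums. The off-diagonal entries of this constant term vanish, because distinct states of $\X_{\ell+1}$ lie in distinct closed classes of $L_\ell$. So the constant term is zero. The next coefficient $L_{\ell+1}$ is tame and has zero row sums. By Lemma \ref{lem:bounded} it equals $\lim\eps^{-\ell-1}Q(\eps)[\X_{\ell+1}]$, so its off-diagonal entries are nonnegative.

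(ii) Let $F\subseteq\X_\ell$ be a finite nonempty exceptional set for $g=\one$. Let $\Gamma$ be the Green matrix of $L_\ell$ killed on $F$. Its entries are finite by (P2), and each column is bounded by (P1).

Given $g\in\EE_+$, condition (L) gives $V\in\EE_+$ and a finite set $F_g$ with $L_\ell V\le-g+C\one_{F_g}$. The function $W=V+C\Gamma\one_{F_g}$ belongs to $\EE_+$ and satisfies $L_\ell W\le-g$ off $F$. Hence $\Gamma g\le W$, and $\Gamma$ is tame. Block inversion, as in (i), shows that $F$ is admissible.

(iii) Let $m$ be a limit point of $\pi(\eps)$, and let $o$ be the first state in its support. We claim that $o\in\X_\ell$ for every $\ell$. Suppose $o\in\X_\ell$. By (P3) and (i), the restriction of $m$ to $\X_\ell$ is subinvariant for $L_\ell$. Every state of $\X_\ell$ leads to a recurrent class of $L_\ell$. So Lemma \ref{lem:sub} shows that $o$ is recurrent for $L_\ell$ and that $m>0$ on its class. Thus $o$ is the first state of that class, and $o\in\X_{\ell+1}$.

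For $y\ne o$, (P3) and the strong Markov property at $\tau_{\X_\ell}$ give
\[
\frac{\pi_y(\eps)}{\pi_o(\eps)}=\big(Q(\eps)G^{\X_\ell}(\eps)\big)_{oy}+\sum_{z\in\X_\ell\setminus\{o\}}Q(\eps)[\X_\ell]_{oz}\,G^{\{o\}}_{zy}(\eps).
\]
The first term has an expansion by Lemma \ref{lem:bounded}. The second is at most $|Q(\eps)[\X_\ell]_{oo}|\,G^{\{o\}}_{yy}(\eps)=O(\eps^{\ell-k})$, where $k$ comes from \eqref{eq:crude} and does not depend on $\ell$. Since $\ell$ is arbitrary, $\pi_y/\pi_o$ has an expansion. It is nonzero by \eqref{eq:crude}, so all ratios have expansions. Convergence follows as in Theorem \ref{thm:all}(i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The Green matrix of $Q^{(0)}$ killed on $F$ is tame, by the preceding proof. It dominates the Green matrix killed on any larger set, so every set containing $F$ is admissible. Lemma \ref{lem:modify} extends this to every nonempty set.

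Let $\Gamma$ be the Green matrix of $Q^{(0)}$ killed on $F'$. Then $\fG^{F'}$ is the power series $\sum_{l\ge0}(\Gamma(\fQ-Q^{(0)}))^l\Gamma$. For $u\ne v$, a nonzero contribution to the coefficient of $\eps^n$ in $\fQ[F']_{uv}$ exhibits a path of order at most $n$. Conversely, each path bounds the trace rate below by a constant times the product of its rates. So $Q(\eps)[F']_{uv}$ is comparable to $\eps^{k(u,v)}$.

Splitting the passage time according to excursions from $F'$ gives
\[
h_{x,\B}=\sum_{u\in F'\setminus\B}G^\B_{xu}\Big(1+\sum_{z\notin F'}Q_{uz}\,h_{z,F'}\Big).
\]
The inner sum is finite, and it is $O(1)$ by Theorem \ref{thm:all}(ii). Hence $h_{x,\B}$ is comparable to the MFPT of the trace on $F'$. An MFPT of a finite chain is a ratio of polynomials in the rates with nonnegative coefficients, by the forest formula \cite{PT}. It therefore changes by a bounded factor when the rates do.
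\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}\label{si:counter}

Put $a_k=k(k-1)$ and $b_k=k^2$. The transition rates are
\[
\begin{array}{c|cc}
&\text{up}&\text{down}\\\hline
k&\eps&\eps k^2\\
u&a_ku+\eps k&u^2\\
w&b_kw+\eps&w^2\\
s&\eps a_ku\quad(s=0)&\eps a_kw\quad(s=1)
\end{array}
\]
and irreducibility is immediate.

\medskip\noindent\textbf{Step 1: moments.} For $m\ge1$, let $V=\eps^{-1}k^{2m+2}+u^m+w^m$. The drift of the first term is at most $C-ck^{2m+3}$. By Young's inequality, the drift of $u^m$ is at most
\[
C(1+k)^2(1+u)^m-u^{m+1}\le C(1+k)^{2m+2}-\tfrac12u^{m+1},
\]
and the same holds for $w^m$. Hence $Q(\eps)V\le C-c(k^{2m+3}+u^{m+1}+w^{m+1})$. Foster's criterion gives positive recurrence and the uniform moment bounds.

The coordinate $k$ is a Markov chain with stationary law $\omega_k=\omega_0/(k!)^2$. The triple $Z=(k,u,w)$ is also a Markov chain. Its reduced chain is the birth--death chain with rates $1$ and $k^2$, so Theorem \ref{thm:stat} applies to $Z$. Writing $o_s=(0,0,0,s)$, we obtain
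\begin{equation}\label{eq:sum}
\pi_{o_0}(\eps)+\pi_{o_1}(\eps)\longrightarrow\omega_0 .
\end{equation}

\medskip\noindent\textbf{Step 2: cycles.} Construct $s$ from $Z$ as follows. Let $U$-marks occur at rate $\eps a_ku$ and set $s=1$. Let $W$-marks occur at rate $\eps a_kw$ and set $s=0$. A \emph{cycle} runs between successive arrivals of $Z$ at the origin. Let $P_U$ and $P_W$ be the probabilities that a cycle contains a mark of the respective type.

The states $o_0$ and $o_1$ have equal holding rates. Their trace shows that $\pi_{o_1}/\pi_{o_0}$ is the probability that a cycle's last mark is a $U$-mark, divided by the probability that it is a $W$-mark. Therefore
\begin{equation}\label{eq:ratio}
\frac{\pi_{o_1}(\eps)}{\pi_{o_0}(\eps)}\ge\frac{P_U-P_W}{P_W},\qquad \frac{\pi_{o_0}(\eps)}{\pi_{o_1}(\eps)}\ge\frac{P_W-P_U}{P_U}.
\end{equation}

\medskip\noindent\textbf{Step 3: a birth--death estimate.} For an integer $a\ge0$, let $Y$ have birth rate $ay$ and death rate $y^2$. Start it at $1$, and let $\zeta$ be its extinction time. Its mean time at $y\ge1$ is $a^{y-1}/(y\cdot y!)$, so
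\begin{equation}\label{eq:area}
\E\int_0^\zeta Y(t)\,dt=\sum_{y\ge1}\frac{a^{y-1}}{y!}\le e^a .
\end{equation}
For $a\ge2$, the chain reaches $a$ with probability $\big(\sum_{l=0}^{a-1}l!/a^l\big)^{-1}\ge1/2$. On that event, its total time at $a$ is exponential with mean at least $a^{a-2}/a!\ge e^a/(3a^{5/2})$. Consequently, for large $n$,
\begin{equation}\label{eq:life}
\PP[\zeta>1/\eps]\ge1/3\qquad\text{if } a\in\{a_n,b_n\}\text{ and }\eps=e^{-a+n/2}.
\end{equation}

\medskip\noindent\textbf{Step 4: upper bounds.} A \emph{$U$-episode} is a maximal time interval on which $u\ge1$. In stationarity, episodes begin at level $k$ at rate at most $\eps k\omega_k$. Cycles occur at rate $2\eps(\pi_{o_0}+\pi_{o_1})$, which is at least $c\eps$ by \eqref{eq:sum}. So the mean number of episodes per cycle that begin at level $k$ is at most $Ck\omega_k$.

Consider such an episode up to the first jump of $k$, immigration of $\mathrm U$, or $U$-mark. Until then $u$ evolves as $Y$ with $a=a_k$, and these three events have total rate at most $2\eps(1+k)^2u$. By \eqref{eq:area}, the episode contains a $U$-mark with probability at most $2\eps(1+k)^2e^{a_k}$. The same argument applies to $\mathrm W$, whose episodes begin at rate at most $\eps\omega_k$. Thus
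\begin{equation}\label{eq:upper}
P_U\le C\sum_kk\omega_k\min\{1,\eps(1+k)^2e^{a_k}\},\qquad
P_W\le C\sum_k\omega_k\min\{1,\eps(1+k)^2e^{b_k}\}.
\end{equation}

\medskip\noindent\textbf{Step 5: lower bounds.} The probability that a cycle begins with a jump of $k$, and that $k$ then climbs to $n$ without decreasing, is
\[
\tfrac12\prod_{l=1}^{n-1}(1+l^2)^{-1}\ge cn^2\omega_n .
\]
After this, $\mathrm U$ immigrates before $k$ moves with probability $n/(n^2+n+1)$. While $k=n$, the coordinate $u$ then dominates a copy of $Y$ with $a=a_n$. While that copy is alive, $U$-marks occur at rate at least $\eps a_n$, and $k$ jumps at rate $\eps(1+n^2)$.

These two clocks can be taken independent of $Y$. The probability that the mark clock rings first, and does so before time $1/\eps$, tends to $1/2$ as $n\to\infty$. The argument for $\mathrm W$ is the same, with immigration probability $1/(n^2+2)$ and $a=b_n$. By \eqref{eq:life}, for large $n$,
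\begin{equation}\label{eq:lower}
P_U\ge cn\omega_n\ \text{ at }\ \eps_n=e^{-a_n+n/2},\qquad P_W\ge c\omega_n\ \text{ at }\ \eps_n'=e^{-b_n+n/2}.
\end{equation}

\medskip\noindent\textbf{Step 6: two subsequences.} Both $\omega_ke^{a_k}$ and $\omega_ke^{b_k}$ are nondecreasing in $k$, because $e^k\ge k+1$.

At $\eps_n$, split the sum for $P_W$ into $k<n$ and $k\ge n$. Since $b_{n-1}-a_n=1-n$, \eqref{eq:upper} gives
\[
P_W\le C\big(n^3\omega_{n-1}e^{-n/2}+\omega_n\big)=O(\omega_n).
\]
At $\eps_n'$, split the sum for $P_U$ into $k\le n$ and $k>n$. Since $a_n-b_n=-n$,
\[
P_U\le C\big(n^4\omega_ne^{-n/2}+n\omega_{n+1}\big)=O(\omega_n/n).
\]
By \eqref{eq:ratio} and \eqref{eq:lower}, the ratio $\pi_{o_1}/\pi_{o_0}$ tends to infinity along $\eps_n$ and to zero along $\eps_n'$. Together with \eqref{eq:sum}, this proves the theorem.\qed

\end{document}
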